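\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=1.1in]{geometry}

\title{Coxeter polypositroids and the coincidental types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\v{\mathbf{v}}
\def\tR{\tilde R}
\def\conv{\operatorname{conv}}
\def\env{\operatorname{env}}
\def\pr{\operatorname{pr}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\ext{\operatorname{ext}}
\def\dv{\operatorname{\underline{dim}}}
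\newcommand{\eu}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{abstract}
Lam and Postnikov parametrized polypositroids by Coxeter necklaces, and conjectured that a weak form of this parametrization holds for every Weyl group. We decide both the parametrization and the conjecture for all finite irreducible Coxeter groups. In the coincidental types $A_n$, $B_n$, $H_3$, $I_2(m)$ the full parametrization holds. In every other type the conjecture is false, and the $(W,c)$-polypositroids do not form a convex cone. We also prove the noncrossing conjecture of Lam and Postnikov for normal fans, and deduce that in each type an open set of Coxeter necklaces gives polypositroids.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Polypositroids}
The purpose of this paper is to find the exact range of validity of the parametrization of {\it polypositroids}. Lam and Postnikov \cite{LP} gave this name to the generalized permutohedra that are also alcoved polytopes. Their main theorem \cite[Theorem~6.10]{LP} puts polypositroids in bijection with {\it Coxeter necklaces}, and with balanced digraphs. It follows that polypositroids form a polyhedral cone, and that this cone is a projection of the cone of submodular functions.\footnote{Statement numbers in \cite{LP} refer to the arXiv version of October 2020.}

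The same paper defines {\it $(W,c)$-polypositroids} for a Weyl group $W$ with a Coxeter element $c$. Every Coxeter necklace still determines a polytope, called a {\it $(W,c)$-prepolypositroid}, but an example in type $D_4$ shows that its edges need not be parallel to roots \cite[Section~17.3]{LP}. The proposed substitute for the main theorem is \cite[Conjecture~17.2]{LP}: every $(W,c)$-prepolypositroid is the twisted alcoved envelope of a generalized $W$-permutohedron. In other words, the $W$-submodular cone of \cite{ACEP} should project onto the cone of prepolypositroids. This is proved in \cite{LP} for type $A$, and we know of no later work on the other types.

\subsection{Coincidental types}
Our main result is Theorem~\ref{thm:main}. For a finite irreducible Coxeter group $W$, crystallographic or not, it shows that the parametrization and the conjecture are equivalent, and that they hold precisely when $W$ is of type
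$$
A_n,\qquad B_n,\qquad H_3,\qquad\text{or}\qquad I_2(m).
$$
These are known as the {\it coincidental types}. Thus the main theorem of \cite{LP} extends to all of them, while the conjecture fails in types $D_n$ ($n\ge4$), $E_6$, $E_7$, $E_8$, $F_4$ and $H_4$. In the latter types the $(W,c)$-polypositroids do not even form a convex cone.

The coincidental types are those whose diagram has no subdiagram $D_4$, $F_4$ or $H_4$. Abramenko \cite{Abr} showed that they are also the types in which every wall of the Coxeter complex is a Coxeter complex; see Miller \cite{Mil} for an extension. In Section~\ref{sec:triangles} we treat the three excluded diagrams by a single construction. Each supports a polypositroid that is a product of two triangles. Five of its nine vertices form a Coxeter necklace, and a generalized $W$-permutohedron with this necklace is forced to contain a sixth vertex that lies outside the envelope.

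\subsection{Normal fans}
In Section~\ref{sec:normal} we study the faces of prepolypositroids. Theorem~\ref{thm:noncrossing} implies, in all types, that adjacent facets of a generic simple prepolypositroid are labeled by alternating and $c$-noncrossing roots. This is \cite[Conjecture~19.3]{LP}. The proof adapts the use of quiver representations in the work of Bazier-Matte et al.\ \cite{BM} and of Padrol, Palu, Pilaud and Plamondon \cite{PPPP} on generalized associahedra. We pass to the other types by folding, as Felikson, Tumarkin and Y{\i}ld{\i}r{\i}m \cite{FTY} do for noncrystallographic associahedra.

From this we obtain the case $H_3$ of the main theorem. We also obtain Theorem~\ref{thm:open}: in every type, the $(W,c)$-polypositroids fill a full-dimensional part of the cone of prepolypositroids.

\section{Coxeter elements}\label{sec:coxeter}

\subsection{Root systems}
Let $W$ be a finite irreducible Coxeter group of rank $r\geq 2$, acting on a Euclidean space $V$, with root system $R$ and Coxeter number $h$. Only the directions of roots matter for the polytopes below, so we normalize $(\beta,\beta)=2$ for all $\beta\in R$. The simple roots $\alpha_i$, $i\in I$, then satisfy $(\alpha_i,\alpha_j)=-2\cos(\pi/m_{ij})$. Let $s_i$ be the simple reflections, $R^+$ the positive roots, and $(\omega_i)$ the basis dual to $(\alpha_i)$. Write $C$ for the cone spanned by the $\alpha_i$ and $D$ for the cone spanned by the $\omega_i$. The cones $wD$, $w \in W$, are the {\it chambers}. For $x\in V$ we write $x=\sum_i x_i\alpha_i$.

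For a Coxeter element $c$, the map $1-c$ is invertible. We put $\tilde y=(1-c)^{-1}y$. The elements of $\tR=\{\tilde\beta\mid\beta\in R\}$ are the {\it twisted roots} of \cite{LP}. Note that $\tR=-\tR$.

\subsection{Bipartite Coxeter elements}
All Coxeter elements are conjugate, and the definitions in Section~\ref{sec:necklaces} are compatible with conjugation. We may therefore choose $c$. Let $I=I_+\sqcup I_-$ be either of the two bipartitions of the Coxeter diagram, let $\tau_\pm=\prod_{i\in I_\pm}s_i$, and let $c=\tau_+\tau_-$.

For $t\in\Z/2h\Z$ put $(I_t,\tau_t)=(I_+,\tau_+)$ if $t$ is odd, and $(I_t,\tau_t)=(I_-,\tau_-)$ if $t$ is even. Define
$$
u_0=1,\qquad u_t=u_{t-1}\tau_t,\qquad A_t=\{u_{t-1}\alpha_i\mid i\in I_t\}.
$$
Thus $u_{t+2}=cu_t$. Either alternating product of $h$ factors $\tau_\pm$ gives a reduced word for the longest element \cite{Ste}, \cite[Ch.~V, \S6, Ex.~2]{Bou}. Hence the sets $A_t$ partition $R$, and
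\begin{equation}\label{eq:half}
u_tR^+=A_{t+1}\sqcup\cdots\sqcup A_{t+h},\qquad A_{t+h}=-A_t.
\end{equation}
If $\beta\in A_t$, we call $t(\beta)=t$ the {\it position} of $\beta$. We write $\beta\prec\gamma$ if $t(\gamma)-t(\beta)\in\{1,\dots,h-1\}$ modulo $2h$. This relation is not transitive, but it has no cycles on the union of any $h$ consecutive sets $A_t$.

Let $\beta=u_{t-1}\alpha_i\in A_t$. Since $cu_{t-1}\omega_i=u_t\omega_i=u_{t-1}\omega_i-\beta$, we have
\begin{equation}\label{eq:twist}
\tilde\beta=u_{t-1}\omega_i=u_{t-2}\omega_i.
\end{equation}
So the twisted roots are exactly the generators $u_t\omega_i$ of the chambers $u_tD$.

We may replace the simple roots by the $u_t\alpha_i$, exchanging $I_+$ and $I_-$ if $t$ is odd. This leaves $c$ unchanged and subtracts $t$ from all positions. We call this a {\it shift}. After a shift, any given root is $\alpha_i$ for some $i\in I_+$.

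\subsection{The Euler form}
Define $\eu xy=(x,\tilde y)$. The following facts are standard; compare \cite{BW,RS}. From $(1-c^{-1})^{-1}=-c(1-c)^{-1}=1-(1-c)^{-1}$ we get
\begin{equation}\label{eq:transpose}
\eu yx=-\eu x{cy},\qquad \eu xy+\eu yx=(x,y).
\end{equation}
By \eqref{eq:twist}, $\tilde\alpha_i=\omega_i$ for $i\in I_+$. Applying \eqref{eq:twist} to $-\alpha_j\in A_0$ gives $\tilde\alpha_j=\alpha_j-\omega_j$ for $j\in I_-$. Therefore
\begin{equation}\label{eq:euler}
\eu xy=\sum_{i\in I}x_iy_i+\sum_{i\in I_+,\ j\in I_-}(\alpha_i,\alpha_j)\,x_iy_j.
\end{equation}

\begin{lemma}\label{lem:sign}
Let $\beta\in R$ and $\gamma\in A_s$.
\begin{enumerate}
\item We have $\eu\beta\gamma\geq0$ if $\beta\in A_s\cup\dots\cup A_{s+h-1}$, and $\eu\beta\gamma\le0$ otherwise. On $A_s$ the function $\eu\cdot\gamma$ is $1$ at $\gamma$ and $0$ elsewhere.
\item Suppose that $\beta\neq\pm\gamma$. If $\eu\beta\gamma<0$ or $\eu\gamma\beta>0$, then $\beta\prec\gamma$.
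\item Either $\eu\beta\gamma=0$ or $|\eu\beta\gamma|\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
After a shift, $s=1$ and $\gamma=\alpha_i$, and $\eu\beta\gamma$ is the coefficient of $\alpha_i$ in $\beta$. So (1) follows from \eqref{eq:half}, and it gives the first case of (2). If $\eu\gamma\beta>0$, the first case gives $-\gamma\prec\beta$, which is the same as $\beta\prec\gamma$.

For (3), recall that a positive root is reached from a simple root by simple reflections, each of which increases one coefficient. When $x_i$ first becomes nonzero, it equals $\sum_{j\ne i}2\cos(\pi/m_{ij})x_j$. By induction each nonzero term of this sum is at least $1$.
\end{proof}

\section{Parametrization of $(W,c)$-polypositroids}\label{sec:necklaces}

\subsection{Polypositroids}
We recall the definitions of \cite{LP}.

\begin{definition}
A polytope in $V$ is a {\it generalized $W$-permutohedron} if each of its edges is parallel to a root. It is {\it twisted alcoved} if it has the form $\{x\mid \eu x\gamma\geq a_\gamma\text{ for all }\gamma\in R\}$. It is a {\it $(W,c)$-polypositroid} if it has both properties. The {\it envelope} $\env(X)$ of a nonempty compact set $X\subset V$ is the twisted alcoved polytope with $a_\gamma=\min_{x\in X}\eu x\gamma$. We call these numbers the {\it support values} of $X$.
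\end{definition}

A polytope $Q$ is a generalized $W$-permutohedron if and only if its support function is linear on each chamber \cite{ACEP}. In that case, for each $w\in W$, some vertex $v_w(Q)$ minimizes $(\cdot,\theta)$ on $Q$ for all $\theta\in wD$. Such polytopes are closed under Minkowski sum.

\subsection{Coxeter necklaces}
\begin{definition}
A {\it Coxeter necklace} is a sequence $\v=(v_t)_{t\in\Z/2h\Z}$ in $V$ such that
$$
v_t-v_{t-1}=\sum_{\beta\in A_t}m_\beta\,\beta\qquad\text{with all } m_\beta\geq0.
$$
It is {\it strict} if all $m_\beta>0$. Its {\it $(W,c)$-prepolypositroid} is $P(\v)=\bigcap_t\,(v_t+u_tC)$.
\end{definition}

A necklace is the same thing as a point $v_0$ together with a {\it balanced array}, that is, a family $m_\beta\geq0$ with $\sum_\beta m_\beta\beta=0$. So necklaces form a polyhedral cone of dimension $|R|$. In \cite{LP} only the points $v_0,v_2,v_4,\dots$ are listed; they determine the others. By \cite[Theorem~16.4]{LP}, the polytopes $P(\v)$ are the prepolypositroids of that paper. The next lemma is in \cite{LP} for Weyl groups.

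\begin{lemma}\label{lem:necklace}\
\begin{enumerate}
\item Let $\v$ be a Coxeter necklace. Then $P(\v)=\env\{v_t\}$, and its support value at $\gamma\in A_t$ is $\eu{v_{t-1}}\gamma$. The map $\v\mapsto P(\v)$ is injective.
\item Let $Q$ be a generalized $W$-permutohedron. Then $\v(Q)=(v_{u_t}(Q))$ is a Coxeter necklace, and $\env(Q)=P(\v(Q))$.
\end{enumerate}
In particular, if $\env(Q)=P(\v)$, then $Q$ contains all the points $v_t$.
\end{lemma}
\begin{proof}
For $0\le k\le h$, equation \eqref{eq:half} shows that $v_{t+k}-v_t$ and $v_{t-k}-v_t$ are nonnegative combinations of $u_tR^+$. So all points of $\v$ lie in $P(\v)$. Consequently $v_t$ minimizes $(\cdot,\theta)$ on $P(\v)$ for $\theta\in u_tD$, and it is the only minimizer when $\theta$ is in the interior. Together with \eqref{eq:twist}, this proves (1).

The vector $v_{ws_i}(Q)-v_w(Q)$ is orthogonal to $w\omega_j$ for $j\neq i$ and pairs nonnegatively with $w\omega_i$. So it lies in $\R_{\geq0}\,w\alpha_i$. Applying this to the commuting factors of $\tau_t$ shows that $\v(Q)$ is a necklace. The polytopes $Q$ and $P(\v(Q))$ have the same support values, which proves (2).
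\end{proof}

Let $\v^\circ=(-u_t\varrho)$, where $\varrho=\sum_i\omega_i$. This is a necklace with all $m_\beta=1$, so $\v+\varepsilon\v^\circ$ is strict for any necklace $\v$ and any $\varepsilon>0$.

\begin{lemma}\label{lem:limit}
If $P(\v+\varepsilon\v^\circ)$ is a generalized $W$-permutohedron for all small $\varepsilon>0$, then so is $P(\v)$.
\end{lemma}
\begin{proof}
The support values of $P(\v^\circ)$ are the negative numbers $-(\varrho,\omega_i)$. So the polytopes $P(\v+\varepsilon\v^\circ)$ decrease to $P(\v)$ as $\varepsilon\to0$. Their support functions converge pointwise, and linearity on a chamber passes to the limit.
\end{proof}

\subsection{Parametrization}
\begin{theorem}\label{thm:main}
Let $W$ be a finite irreducible Coxeter group of rank at least $2$, and let $c$ be a Coxeter element. The following are equivalent.
\begin{enumerate}
\item The map $\v\mapsto P(\v)$ is a bijection from Coxeter necklaces to $(W,c)$-polypositroids.
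\item Every $(W,c)$-prepolypositroid is the envelope of a generalized $W$-permutohedron.
\item The envelope of every generalized $W$-permutohedron is a $(W,c)$-polypositroid.
\item The vectors of support values of $(W,c)$-polypositroids form a convex cone.
\item The group $W$ is of type $A_n$, $B_n$, $H_3$ or $I_2(m)$.
\end{enumerate}
\end{theorem}

Statement (2) is \cite[Conjecture~17.2]{LP}. The proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:proof}. By Lemma~\ref{lem:necklace}, every polypositroid equals $P(\v)$ for a unique $\v$. So (1) says only that each $P(\v)$ is a generalized $W$-permutohedron. We will use the following case of it.

\begin{theorem}[{\cite[Theorems 6.10 and 17.3]{LP}}]\label{thm:typeA}
If $W$ is of type $A$, then every $(W,c)$-prepolypositroid is a generalized $W$-permutohedron.
\end{theorem}

\section{Folding}\label{sec:folding}

Suppose that $W$ is not simply laced. We recall its embedding in a simply laced group $W'$ with the same Coxeter number; see \cite{Lus,FTY}. Primes denote objects attached to $W'$. There are a surjection $f:I'\to I$, with no two adjacent nodes in a fiber, and numbers $d_k>0$ for $k\in I'$, such that
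\begin{equation}\label{eq:fold}
\sum_{k\in f^{-1}(i)}d_k^2=1,\qquad
\sum_{\substack{l\in f^{-1}(j)\\ l\text{ adjacent to }k}}d_l=-(\alpha_{f(k)},\alpha_j)\,d_k\quad\text{for } j\ne f(k).
\end{equation}
The data are as follows, where $\phi=(1+\sqrt5)/2$.
\begin{itemize}
\item For $B_n$ and $F_4$, take $A_{2n-1}$ and $E_6$. The fibers are the orbits of the diagram involution, and $d$ is constant on each.
\item For $I_2(m)$, take $A_{m-1}$. The fibers are the odd and the even nodes, and $d_k$ is proportional to $\sin(k\pi/m)$.
\item For $H_3$ and $H_4$, take $D_6$ and $E_8$. The fiber over $i$ is $\{i',i''\}$, with $d_{i''}=\phi\, d_{i'}$. An edge $ij$ with label $3$ lifts to $i'j'$ and $i''j''$. The edge with label $5$ lifts to $i'j''$, $i''j'$ and $i''j''$.
\end{itemize}

Put $I'_\pm=f^{-1}(I_\pm)$. By \eqref{eq:fold}, setting $\alpha_i=\sum_{f(k)=i}d_k\alpha'_k$ embeds $V$ isometrically in $V'$, and the orthogonal projection $\pr:V'\to V$ sends $\alpha'_k$ to $d_k\alpha_{f(k)}$. It follows that $\prod_{f(k)=i}s'_k$ preserves $V$ and acts on it as $s_i$. So $u'_t$ and $c'$ restrict to $u_t$ and $c$, and they commute with $\pr$.

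The {\it lifts} of $\beta=u_{t-1}\alpha_i\in A_t$ are the roots $\beta'=u'_{t-1}\alpha'_k\in A'_t$ with $f(k)=i$; write $d_{\beta'}=d_k$. Every root of $W'$ is a lift of one root of $W$. We have
\begin{equation}\label{eq:lift}
\beta=\sum_{\beta'}d_{\beta'}\beta',\qquad \pr\beta'=d_{\beta'}\beta,\qquad \eu x{\beta'}'=d_{\beta'}\eu x\beta\quad(x\in V).
\end{equation}

\begin{lemma}\label{lem:fold}
A (strict) Coxeter necklace $\v$ for $W$ is also a (strict) Coxeter necklace for $W'$, and $P(\v)=P'(\v)\cap V=\pr P'(\v)$.
\end{lemma}
\begin{proof}
For the first claim take $m_{\beta'}=d_{\beta'}m_\beta$. Since $u_tC\subset u'_tC'$ and $\pr(u'_tC')=u_tC$, we have $P(\v)\subset P'(\v)\cap V\subset\pr P'(\v)\subset P(\v)$.
\end{proof}

\begin{corollary}\label{cor:typeB}
In type $B_n$, every prepolypositroid is a generalized $W$-permutohedron.
\end{corollary}
\begin{proof}
Each edge of $\pr P'(\v)$ is parallel to the image of an edge of $P'(\v)$. Now use Theorem~\ref{thm:typeA} and \eqref{eq:lift}.
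\end{proof}

\section{Normal fans of prepolypositroids}\label{sec:normal}

\subsection{Noncrossing roots}
Say that a root $\gamma$ is {\it tight} at $x\in P(\v)$ if $x$ minimizes $\eu\cdot\gamma$ on $P(\v)$.

\begin{theorem}\label{thm:noncrossing}
Let $\v$ be a strict Coxeter necklace. If $\beta$ and $\gamma$ are tight at the same point $x\in P(\v)$, then $\eu\beta\gamma\geq0$.
\end{theorem}
\begin{proof}
First let $W$ be simply laced, and suppose that $\eu\beta\gamma<0$. If $\beta=-\gamma$, then $\eu\cdot\gamma$ is constant on $P(\v)$. This is impossible, because $\eu{v_t-v_{t-1}}\gamma=m_\gamma>0$ for $t=t(\gamma)$. So $\beta\prec\gamma$, and after a shift both roots are positive.

Orient each edge of the diagram from $I_-$ to $I_+$, and consider complex representations of this quiver. Write $\ext=\dim\Ext^1$. We use three standard facts \cite[Section~2.4]{Rin}. The indecomposables $X_\delta$ are indexed by their dimension vectors $\delta\in R^+$. In view of \eqref{eq:euler},
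$$
\eu{\dv X}{\dv Y}=\dim\Hom(Y,X)-\ext(Y,X).
$$
If $X$ and $Y$ are indecomposable, at most one term on the right is nonzero. It follows that $\ext(X_\eta,X_\delta)=\max(0,-\eu\delta\eta)$ for $\delta,\eta\in R^+$.

For a representation $Y$, put
$$
\sigma(Y)=\eu{x-v_0}{\dv Y}+\sum_{\delta\in R^+}m_\delta\ext(Y,X_\delta).
$$
Let $\eta\in A_s$ with $1\le s\le h$. Lemma~\ref{lem:sign}(1) gives
$$
\sigma(X_\eta)=\eu{x-v_0}\eta-\sum_{\delta\in A_1\cup\dots\cup A_{s-1}}m_\delta\eu\delta\eta=\eu{x-v_{s-1}}\eta.
$$
By Lemma~\ref{lem:necklace}, this is nonnegative, and it is zero when $\eta$ is tight at $x$. Since $\sigma$ is additive on direct sums, $\sigma(Y)\geq0$ for all $Y$.

As $\eu\beta\gamma<0$, there is a nonsplit sequence $0\to X_\beta\to E\to X_\gamma\to0$. For each $\delta$ it gives an exact sequence
$$
\Hom(X_\beta,X_\delta)\to\Ext^1(X_\gamma,X_\delta)\to\Ext^1(E,X_\delta)\to\Ext^1(X_\beta,X_\delta),
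$$
whose first map is nonzero for $\delta=\beta$. Since $m_\beta>0$, we obtain $\sigma(E)<\sigma(X_\beta)+\sigma(X_\gamma)=0$. This is a contradiction.

Now let $W$ be arbitrary. By Lemma~\ref{lem:fold} and \eqref{eq:lift}, all lifts of $\beta$ and $\gamma$ are tight at $x\in P'(\v)$. Hence $\eu\beta\gamma=\sum d_{\beta'}d_{\gamma'}\eu{\beta'}{\gamma'}'\geq0$.
\end{proof}

Following \cite{LP}, distinct roots $\beta,\gamma$ are {\it alternating} if $(\beta,\gamma)\geq0$, and {\it $c$-noncrossing} if $\eu\beta\gamma=0$ or $\eu\gamma\beta=0$. A prepolypositroid is {\it generic} if it is full-dimensional and each twisted root defines a facet.

\begin{corollary}[{\cite[Conjecture 19.3]{LP}}]\label{cor:twodim}
Let $P$ be a generic simple $(W,c)$-prepolypositroid. If $\tilde\beta$ and $\tilde\gamma$ span a two-dimensional cone of the normal fan of $P$, then $\beta$ and $\gamma$ are alternating and $c$-noncrossing.
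\end{corollary}
\begin{proof}
Write $P=P(\v)$. Suppose that $m_\delta=0$ for some $\delta=u_{t-1}\alpha_i\in A_t$. Then $v_t-v_{t-1}$ is orthogonal to $u_t\omega_i$. So $v_{t-1}$ lies on the facet of $u_t\omega_i$ as well as on the $r$ facets of the $u_{t-1}\omega_j$, and $P$ is not simple. Hence $\v$ is strict.

Changing both signs if necessary, we may take $\beta,\gamma$ to be tight at a common point. Then $\eu\beta\gamma$ and $\eu\gamma\beta$ are nonnegative, and so is their sum $(\beta,\gamma)$. If both were positive, Lemma~\ref{lem:sign}(2) would give $\beta\prec\gamma\prec\beta$, which is impossible.
\end{proof}

\subsection{Edge directions}
For a set $S$ of roots, let $G(S)$ be the digraph on $S$ with an arrow $\beta\to\gamma$ whenever $\beta\neq\gamma$ and $\eu\gamma\beta\neq0$. Suppose that the roots of $S$ are tight at one point of $P(\v)$, with $\v$ strict. Then Theorem~\ref{thm:noncrossing} and Lemma~\ref{lem:sign}(2) give
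\begin{equation}\label{eq:arrow}
\beta\to\gamma\quad\Longrightarrow\quad\beta\prec\gamma.
\end{equation}
The next lemma is a form of a known property of reflection factorizations of $c$; compare \cite{BW}.

\begin{lemma}\label{lem:acyclic}
If $G(S)$ has no directed cycle, then $\{x\mid\eu x\gamma=0\text{ for all }\gamma\in S\}$ is spanned by roots.
\end{lemma}
\begin{proof}
We use induction on $|S|$, and we allow $W$ to be reducible, with the form given by \eqref{eq:euler}. The case $S=\emptyset$ is clear. Otherwise choose $\gamma\in S$ with no outgoing arrow. After a shift in the component of $\gamma$, we have $\eu x\gamma=\pm x_i$ for some $i$. The kernel of this function is spanned by the $\alpha_j$, $j\neq i$, and it contains $S\setminus\{\gamma\}$. By \eqref{eq:euler}, the form restricts on it to the form of the corresponding parabolic subgroup. Apply the induction hypothesis to that subgroup.
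\end{proof}

The direction of an edge of $P(\v)$ is the common kernel of the functions $\eu\cdot\gamma$, $\gamma\in S$, for some set $S$ of $r-1$ roots that are tight along the edge. If $G(S)$ is acyclic, the edge is therefore parallel to a root.

\begin{corollary}\label{cor:rank3}
If $r\le3$, then every prepolypositroid is a generalized $W$-permutohedron.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:limit} we may assume that $\v$ is strict. We have $|S|\le2$, and \eqref{eq:arrow} excludes cycles of length two.
\end{proof}

\subsection{An open set of polypositroids}
\begin{theorem}\label{thm:open}
For every $W$, there is a nonempty open subset $U$ of the cone of Coxeter necklaces such that $P(\v)$ is a $(W,c)$-polypositroid for all $\v\in U$.
\end{theorem}
\begin{proof}
Consider the parallelepiped $\Pi=\{x\mid 0\le\eu x{\alpha_j}\le1\text{ for all }j\in I\}$. The vectors $\beta_i=(1-c^{-1})\omega_i=-c^{-1}(1-c)\omega_i$ are roots, and $\eu{\beta_i}y=(\omega_i,y)=y_i$. So they are the edge directions of $\Pi$. Thus $\Pi$ is a polypositroid, and $\Pi=P(\v(\Pi))$.

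Let $\gamma$ be tight at $x\in\Pi$. If $\alpha_j$ occurs in $\gamma$, then $\eu x{\alpha_j}$ is $0$ for positive $\gamma$ and $1$ for negative $\gamma$. So $\Pi$ has the following property.
\begin{enumerate}
\item[$(*)$] A positive and a negative root that are tight at the same point have disjoint supports.
\end{enumerate}
The polytopes $P(\v)$ are bounded locally uniformly in $\v$. Hence the necklaces for which two given roots are tight at a common point form a closed set, and $(*)$ holds on an open neighborhood $U$ of $\v(\Pi)$. By Lemma~\ref{lem:limit}, it is enough to treat strict $\v\in U$.

Let $S$ be a set of roots tight at one point of $P(\v)$. We show that $G(S)$ is acyclic. Let $J_+$ and $J_-$ be the unions of the supports of the positive and of the negative roots of $S$. By $(*)$ they are disjoint. Call the connected components of $J_+$ and those of $J_-$ {\it pieces}. Each root of $S$ is supported in one piece.

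By \eqref{eq:euler}, an arrow from a root in a piece $K$ to a root in another piece $L$ requires an edge of the diagram from $K\cap I_-$ to $L\cap I_+$. The diagram is a tree. So the pieces, joined by the edges between them, form a forest, and arrows can cross each edge of this forest in only one direction. A directed cycle of $G(S)$ therefore stays in one piece. Its roots then all lie in $R^+$ or all lie in $-R^+$, where $\prec$ has no cycles. This contradicts \eqref{eq:arrow}.
\end{proof}

\section{A product of two triangles}\label{sec:triangles}

Throughout this section, $W$ is not of coincidental type. Its diagram then has a subdiagram $J=\{1,2,3,4\}$ of type $D_4$, $F_4$ or $H_4$. In type $D_4$, let $2$ be the trivalent node. In the other two cases $1,2,3,4$ is a path, with $m_{23}=4$ for $F_4$ and $m_{34}=5$ for $H_4$. Choose the bipartition so that $2\in I_-$. Let $V_J$ be the span of $\alpha_1,\dots,\alpha_4$.

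\subsection{Six roots}
Put $\lambda=1$, $\sqrt2$, $\phi$ in the three cases, respectively.

\begin{lemma}\label{lem:six}
There are roots $b_i$, $i\in\Z/6\Z$, spanning $V_J$, such that $b_1+b_3+b_5=b_2+b_4+b_6=0$ and $\eu{b_i}{b_j}$ is given by the table
\begin{equation}\label{eq:table}
\begin{array}{c|cccccc}
j-i&0&1&2&3&4&5\\\hline
i\text{ odd}&1&-\lambda&-1&0&0&\lambda\\
i\text{ even}&1&0&-1&0&0&0
\end{array}
\end{equation}
\end{lemma}
\begin{proof}
Let $b_1=\alpha_1$, so that $\eu x{b_1}=x_1$. We list $b_2,b_3,b_4$, their coordinates, and the linear forms on $V_J$ that \eqref{eq:euler} gives for them.
$$
\begin{array}{c|l|l|l}
&\text{root }b&\text{coordinates}&\eu xb\\\hline
&b_2=s_4s_3\alpha_2&(0,1,1,1)&x_2-x_1\\
D_4&b_3=s_3\alpha_2&(0,1,1,0)&x_2-x_1-x_4\\
&b_4=-\alpha_3&(0,0,-1,0)&-x_3\\\hline
&b_2=s_3s_2s_3\alpha_4&(0,\sqrt2,2,1)&\sqrt2(x_2-x_1)+x_4-x_3\\
F_4&b_3=s_4s_3\alpha_2&(0,1,\sqrt2,\sqrt2)&x_2-x_1+\sqrt2(x_4-x_3)\\
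&b_4=-s_3\alpha_4&(0,0,-1,-1)&-x_4\\\hline
&b_2=s_3s_4s_3s_2s_3s_4\alpha_3&(0,\phi,2\phi,\phi^2)&\phi(x_2-x_1)+\phi^2(x_4-x_3)\\
H_4&b_3=s_4s_3s_4s_3\alpha_2&(0,1,\phi^2,\phi^2)&x_2-x_1+\phi^2(x_4-x_3)\\
&b_4=-s_3s_4\alpha_3&(0,0,-\phi,-\phi)&x_3-\phi x_4
\end{array}
$$
In each case, substitution gives
$$
\bigl(\eu{b_i}{b_j}\bigr)_{1\le i,j\le4}=
\begin{pmatrix}1&-\lambda&-1&0\\0&1&0&-1\\0&\lambda&1&-\lambda\\0&0&0&1\end{pmatrix}.
$$
This matrix is invertible, so $b_1,\dots,b_4$ is a basis of $V_J$. Since $(b_1,b_3)=(b_2,b_4)=-1$, the vectors $b_5=-b_1-b_3$ and $b_6=-b_2-b_4$ are roots. The rest of \eqref{eq:table} follows by bilinearity.
\end{proof}

For odd $i$ we have $(b_i,b_{i+1})=-\lambda$, so $\rho_i=\lambda b_i+b_{i+1}=s_{b_i}b_{i+1}$ is a root.

\begin{lemma}\label{lem:order}
The positions of $b_1,b_2,b_3,b_4,b_5,\rho_5,b_6$ are distinct and occur in this cyclic order.
\end{lemma}
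\begin{proof}
By \eqref{eq:table} and Lemma~\ref{lem:sign}(2), we have $b_i\prec b_{i+1}$ and $b_i\prec b_{i+2}$ for all $i$. The three arcs from $b_1$ to $b_3$ to $b_5$ to $b_1$ each have length less than $h$, so together they go once around $\Z/2h\Z$. In general, if $\beta\prec\gamma\prec\delta$ and $\beta\prec\delta$, then $\gamma$ lies strictly inside the arc from $\beta$ to $\delta$. This places $b_2$, $b_4$ and $b_6$. It also places $\rho_5$, because $\eu{\rho_5}{b_5}=\lambda$ and $\eu{b_6}{\rho_5}=1$ give $b_5\prec\rho_5\prec b_6$.
\end{proof}

\subsection{Parallelogram faces}
Define points $z_i$, $i\in\Z/6\Z$, by $z_1=z_2=0$, with $z_{i+2}=z_i+\lambda b_i$ for odd $i$ and $z_{i+2}=z_i+b_i$ for even $i$. Put
$$
T=\conv(z_1,z_3,z_5),\qquad T'=\conv(z_2,z_4,z_6),\qquad \Sigma=T+T'.
$$
The two triangles span complementary planes of $V_J$, so $\Sigma$ is their product. Its nine vertices are $p_i=z_i+z_{i+1}$ for $i\in\Z/6\Z$ and $q_i=z_i+z_{i+3}$ for odd $i$:
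$$
\begin{array}{c|ccc}
+&z_2&z_4&z_6\\\hline
z_1&p_1&q_1&p_6\\
z_3&p_2&p_3&q_3\\
z_5&q_5&p_4&p_5
\end{array}
$$
Here $p_1=0$, and the successive differences $p_{i+1}-p_i$ are $\lambda b_1,b_2,\lambda b_3,b_4,\lambda b_5,b_6$. From \eqref{eq:table} we get
\begin{equation}\label{eq:values}
\bigl(\eu{p_i}{b_6}\bigr)_{i=1,\dots,6}=(0,\ \lambda^2,\ \lambda^2,\ \lambda^2,\ \lambda^2-1,\ -1),\qquad \eu{q_5}{b_6}=\lambda^2.
\end{equation}

\begin{lemma}\label{lem:alcoved}
The polytopes $\Sigma$ and $\Sigma-\Sigma=\{x-y\mid x,y\in\Sigma\}$ are twisted alcoved.
\end{lemma}
\begin{proof}
The subspace $V_J$ is cut out by the twisted roots $\pm\omega_j$, $j\notin J$. For odd $i$, the function $\eu\cdot{b_i}$ vanishes on $T'$ and on $b_{i+2}$. For even $i$, the function $\eu{b_i}\cdot=-\eu\cdot{cb_i}$ vanishes on $T$ and on $b_{i+4}$. Up to sign, these six functions define the facets of $\Sigma$ within $V_J$. They also define the facets of $\Sigma-\Sigma$, which is the product of the hexagons $T-T$ and $T'-T'$.
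\end{proof}

Deleting the row and the column of $q_i$ from the array leaves the vertices of a parallelogram face $F_i$ of $\Sigma$:
$$
\begin{array}{c|c|c}
\text{face}&\text{pairs of opposite vertices}&\text{edge directions}\\\hline
F_1&\{p_2,p_5\},\ \{q_3,q_5\}&b_3,\ b_6\\
F_3&\{p_1,p_4\},\ \{q_1,q_5\}&b_2,\ b_5\\
F_5&\{p_3,p_6\},\ \{q_1,q_3\}&b_1,\ b_4
\end{array}
$$

\begin{lemma}\label{lem:complete}
Let $F$ be a face of a polytope $K$, and suppose that $F$ is a translate of some $F_i$. If a generalized $W$-permutohedron $Q\subset K$ contains two opposite vertices of $F$, then it contains $F$.
\end{lemma}
\begin{proof}
Let $b,b'$ be the edge directions of $F$. By \eqref{eq:table}, $\eu b{b'}=\eu{b'}b=0$. So a root $\delta=\xi b+\xi'b'$ has $\xi=\eu\delta b$, $\xi'=\eu\delta{b'}$ and $\xi^2+\xi'^2=1$. By Lemma~\ref{lem:sign}(3), $\delta$ is $\pm b$ or $\pm b'$.

Now $Q\cap F$ is a face of $Q$, so each of its edges is parallel to $b$ or $b'$. It is therefore a possibly degenerate parallelogram with these edge directions. Since it contains two opposite vertices of $F$, it equals $F$.
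\end{proof}

\subsection{A prepolypositroid that is not an envelope}
\begin{theorem}\label{thm:counter}
The polytope $P=\env\{p_1,\dots,p_5\}$ is a $(W,c)$-prepolypositroid, and it is not the envelope of any generalized $W$-permutohedron.
\end{theorem}
\begin{proof}
The array with $m_{b_1}=m_{b_3}=\lambda$, $m_{b_2}=m_{b_4}=m_{\rho_5}=1$ and all other entries zero is balanced. By Lemma~\ref{lem:order}, for a suitable choice of $v_0$ its necklace $\v$ visits exactly the points $p_1,\dots,p_5$. So $P=P(\v)$.

Suppose that $P=\env(Q)$ for a generalized $W$-permutohedron $Q$. By Lemma~\ref{lem:necklace}, $Q$ contains $p_1,\dots,p_5$. By Lemma~\ref{lem:alcoved}, $Q\subset P\subset\Sigma$. We apply Lemma~\ref{lem:complete} three times. Since $p_1,p_4\in Q$, the face $F_3$ gives $q_1\in Q$. Since $p_2,p_5\in Q$, the face $F_1$ gives $q_3\in Q$. The face $F_5$ now gives $p_6\in Q$. But \eqref{eq:values} shows that $\eu\cdot{b_6}\geq0$ on $P$, while $\eu{p_6}{b_6}=-1$. This is a contradiction.
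\end{proof}

\begin{example}
Take $W=D_4$ with simple roots $e_1-e_2$, $e_2-e_3$, $e_3-e_4$, $e_3+e_4$, and $c=s_1s_3s_4s_2$. In the coordinates $e_i$, the necklace is
$$
(0,0,0,0),\quad(1,-1,0,0),\quad(1,0,1,0),\quad(1,1,1,-1),\quad(1,1,0,0).
$$
A generalized $W$-permutohedron with this necklace would contain $q_1=(0,1,1,0)$ and $q_3=(1,0,0,1)$, and hence $p_6=(0,1,0,1)$. The twisted root $\frac12(1,-1,1,-1)$ is nonnegative on the necklace and negative at $p_6$.
\end{example}

\subsection{A sum of three segments}
\begin{theorem}\label{thm:nonconvex}
The segments $[0,\rho_1]$, $[0,\rho_3]$, $[0,\rho_5]$ are $(W,c)$-polypositroids, but the envelope of their Minkowski sum $H$ is not.
\end{theorem}
\begin{proof}
After a shift, a given root is $\alpha_i$, and $[0,\alpha_i]$ is cut out by the twisted roots $\pm\omega_j$. This proves the first claim.

Let $\Delta=\conv(p_1,p_3,p_5)$. Its sides are $\rho_1,\rho_3,\rho_5$, so $H=\Delta-\Delta$. We claim that $q_1\in\env(\Delta)$. We have
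$$
q_1-p_1=b_2,\qquad q_1-p_3=-\lambda b_1,\qquad q_1-p_5=\beta,
$$
where $\beta=\lambda b_5-b_4=-s_{b_5}b_4$ is a root. If $q_1\notin\env(\Delta)$, then some function $\eu\cdot\gamma$, $\gamma \in R$, is negative on $b_2$, $-b_1$ and $\beta$. By Lemma~\ref{lem:sign}(1), these three roots then lie in $h$ consecutive sets $A_t$. However,
$$
\eu{-b_1}{b_2}=\lambda,\qquad\eu\beta{-b_1}=\lambda,\qquad\eu{b_2}\beta=1,
$$
so they form a cycle $b_2\prec-b_1\prec\beta\prec b_2$. This proves the claim. The table \eqref{eq:table} is invariant under $i\mapsto i+2$, so $q_3$ and $q_5$ lie in $\env(\Delta)$ as well.

Support values add under Minkowski sum. Hence $\env(H)$ contains $q_1-q_5$ and $q_3-q_5$. By Lemma~\ref{lem:alcoved}, $\env(H)\subset\Sigma-\Sigma$. A linear function whose set of maximizers on $\Sigma$ is $F_5$ has $q_5$ as its only minimizer, so $F_5-q_5$ is a face of $\Sigma-\Sigma$.

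If $\env(H)$ were a generalized $W$-permutohedron, Lemma~\ref{lem:complete} would give $p_6-q_5\in\env(H)$. But by \eqref{eq:values}, $\eu\cdot{b_6}\geq-\lambda^2$ on $H$, while $\eu{p_6-q_5}{b_6}=-\lambda^2-1$.
\end{proof}

\section{From prepolypositroids to polypositroids}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Theorem~\ref{thm:typeA} and Corollaries~\ref{cor:typeB} and~\ref{cor:rank3} show that (5) implies (1).

Assume (1). Each prepolypositroid is then a generalized $W$-permutohedron and is its own envelope, which gives (2). Lemma~\ref{lem:necklace}(2) gives (3).

Assume (3). If $P$ and $P'$ are polypositroids, then $P+P'$ is a generalized $W$-permutohedron. So $\env(P+P')$ is a polypositroid, and its support values are the sums of those of $P$ and $P'$. Polypositroids are also closed under dilation, so (4) holds.

Finally, if (5) fails, then (2) fails by Theorem~\ref{thm:counter}, and (4) fails by Theorem~\ref{thm:nonconvex}. \qed

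\subsection{The remaining types}
Let $W$ be noncoincidental. The necklaces $\v(Q)$ of generalized $W$-permutohedra form a linear image of the $W$-submodular cone, which is polyhedral \cite{ACEP}. This image is closed. By Theorem~\ref{thm:counter} it therefore misses an open set of necklaces, so the failure of (2) is not confined to degenerate polytopes. We have inclusions
$$
\{\text{polypositroids}\}\subsetneq\{\text{envelopes of generalized $W$-permutohedra}\}\subsetneq\{\text{prepolypositroids}\}.
$$
The first is strict by Theorem~\ref{thm:nonconvex}, and all three sets have dimension $|R|$ by Theorem~\ref{thm:open}. We do not give an explicit description of the two smaller sets.

\begin{question}
For noncoincidental $W$, what are the facets of the cone of envelopes of generalized $W$-permutohedra?
\end{question}

\end{document}
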